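\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\supp{{\rm supp\,}}
\def\Im{{\rm Im\,}}
\def\Ker{{\rm Ker\,}}
\def\Dom{{\rm Dom\,}}
\def\spr{{\rm spr\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth functional calculi at infinity]
{Extending a smooth functional calculus to infinity by power series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Andersson, Samuelsson and Sandberg says that a hyperoperator on
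the line comes from an operator of Helffer-Sj\"ostrand type exactly when it
extends to the smooth functions that are holomorphic at infinity. We give a
short proof, in which the extension is a power series in one bounded operator.
The proof also shows that a multiplicative extension is automatically continuous.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the question of when a smooth functional calculus is given
by a resolvent. We fix a complex Banach space $X\neq\{0\}$ and write $\L(X)$
for its algebra of bounded operators, with unit $e_X$. By $\E$ and $\D$ we mean
the smooth functions and the test functions on $\R$. Multiplicative mappings
are understood to be linear.

An {\it HS operator} is a closed densely defined operator $a$ whose resolvent
$R(z)=(z-a)^{-1}$ exists off the real axis and, for each compact $K\subset\C$,
obeys an estimate
\begin{equation}\label{growth}
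\|R(z)\|\le C_K|\Im z|^{-N_K},\quad z\in K\setminus\R.
\end{equation}
The formula of Dynkin, \cite{D}, and Helffer and Sj\"ostrand, \cite{HeSj},
recalled in \eqref{hs} below, attaches to it a calculus
$[a]\colon\D\to\L(X)$. In \cite{ASS}, Andersson, Samuelsson and Sandberg call
a continuous multiplicative mapping $A\colon\D\to\L(X)$ a {\it hyperoperator} if
$$
(i)\ \ D_A=\bigcup_{\phi\in\D}\Im A(\phi)\ \text{is dense},\qquad
(ii)\ \ \bigcap_{\phi\in\D}\Ker A(\phi)=\{0\}.
$$
Their Theorem~6.3 states that a hyperoperator is of the form $[a]$ if and only
if it has a continuous multiplicative extension to the algebra $\G$ of smooth
functions that are holomorphic at infinity. They trace the two implications to
Andersson and Sj\"ostrand, \cite[Propositions~7.2 and~11.4]{AS}. We reprove
this result as Theorem~\ref{main}.

The main work is to construct the extension. In \cite{ASS} one builds an almost
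holomorphic extension of $f\in\G$ on the Riemann sphere, modifies the kernel in
\eqref{hs}, and compares the new integral with the old one. Continuity and
multiplicativity are then obtained on the circle, by the Cayley transform and a
density property of analytic functions. One can also enlarge the calculus while
staying on the line, cf.\ \cite{Da} and \cite[Section~10]{AS}, but again the
integral formula and its properties must be established for functions without
compact support.

We use \eqref{hs} for test functions only. Let $u$ be the function $1/(i-\xi)$,
cut off so that it vanishes on a large interval. Then $u$ is uniformly small,
and it is still a holomorphic coordinate at infinity. A given $f\in\G$ is
therefore a power series in $u$ plus a test function $\phi$, and the extension is
$$
f=\sum_k c_ku^k+\phi\quad\longmapsto\quad\sum_k c_kU^k+A(\phi),
$$
where $U$ is the correspondingly cut off resolvent $R(i)$. The point to check
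is that $U$ has small spectral radius, and this is the scalar Cauchy formula,
seen through a character. Continuity comes from Cauchy's inequalities, and
multiplicativity from $(i)$. No almost holomorphic extension at infinity,
calculus on the circle, or approximation theorem is needed.

The individual tools are classical. Extending a calculus by multipliers is a
standard device, see, e.g., \cite{Ha}; in \cite{ASS} it gives the uniqueness of
the extension. For characters on an algebra of resolvents, see
\cite[Chapter~V]{HP}. In the converse direction we apply the extension to
Cauchy kernels, as is done in \cite{ASS}. That argument is only shortened here,
by using the usual pseudoresolvent construction, \cite[Section~VIII.4]{Y}, in
place of the theory of weak hyperoperators.

\tableofcontents

\section{Notation and some preliminaries}

For $z\in\C\setminus\R$ we put $r_z(\xi)=1/(z-\xi)$, and $r=r_i$. The spectral
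radius of $U$ is $\spr U=\lim\|U^k\|^{1/k}$. In a commutative unital Banach
algebra it equals the maximum of $|\gamma(U)|$ over the characters $\gamma$,
and characters are continuous, see \cite[Chapters~10 and~11]{Ru}.

\subsection{The calculus of an HS operator}
Each $\phi\in\D$ has an almost holomorphic extension, i.e., an extension
$\tilde\phi\in C_0^\infty(\C)$ with
$\partial\tilde\phi/\partial\bar z=O(|\Im z|^k)$ for all $k$, and its support
can be taken as close to $\R$ as we wish. With $dL$ the area measure, set
$d\mu_\phi=-\pi^{-1}(\partial\tilde\phi/\partial\bar z)\,dL$. The Cauchy-Green
formula reads
\begin{equation}\label{cg}
\tilde\phi(t)=\int\frac{d\mu_\phi(z)}{z-t},\quad t\in\C,
\end{equation}
and the calculus of an HS operator is defined by the norm convergent integral
\begin{equation}\label{hs}
[a](\phi)=\int R(z)\,d\mu_\phi(z),
\end{equation}
in which any almost holomorphic extension may be used, see
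\cite[Sections~2 and~3]{AS}. We need nothing about $[a]$ beyond this definition.

\subsection{The algebra $\G$}
For $\rho>0$ let $\G_\rho$ consist of those $f\in\E$ whose restriction to
$|\xi|>\rho$ extends to a bounded holomorphic function on
$\{\zeta\in\C;\ |\zeta|>\rho\}$. This is a Fr\'echet space with the norms
$$
\|f\|_{\rho,m}=\sup_{|\zeta|>\rho}|f(\zeta)|+\|f\|_{C^m([-m,m])},
\quad m=1,2,\ldots,
$$
and $\G=\bigcup_\rho\G_\rho$. In \cite{ASS} a sequence converges in $\G$ if it
converges smoothly on $\R\cup\{\infty\}$ and locally uniformly, as a sequence
of holomorphic functions, in one complex neighborhood of $\infty$. By Cauchy's
inequalities this is the same as convergence in some $\G_\rho$. Thus a linear
mapping $\G\to\L(X)$ is continuous precisely when it is continuous on each
$\G_\rho$, where $\L(X)$ always has the norm topology.

\section{Extension by power series}

In this section $A$ is any hyperoperator.

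\begin{df}
We let $\M$ be the set of $f\in\E$ for which there is an operator
$\hat A(f)\in\L(X)$ with
\begin{equation}\label{mult}
\hat A(f)A(\psi)=A(f\psi),\quad\psi\in\D.
\end{equation}
\end{df}

By $(i)$ there is at most one such operator. Since
$\hat A(f)\hat A(g)A(\psi)=A(fg\psi)$, it follows that $\M$ is an algebra and
that $\hat A$ is a multiplicative extension of $A$ to $\M$, with
$\hat A(1)=e_X$. Any multiplicative extension of $A$ to $\G$ satisfies
\eqref{mult}. So such an extension exists if and only if $\G\subset\M$, and
then it is given by $\hat A$.

For $N=1,2,\ldots$ choose $\chi_N\in\D$ with $0\le\chi_N\le1$ and $\chi_N=1$
on $[-N,N]$, and put $u_N=(1-\chi_N)r$. Notice that $|u_N|\le1/N$ on $\R$, and
that $u_N\in\M$ if $r\in\M$.

\begin{prop}\label{series}
Assume that
\begin{equation}\label{small}
r\in\M\quad\text{and}\quad\spr\hat A(u_N)\le1/N\ \text{ for all }N.
\end{equation}
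Then $\G\subset\M$, and $\hat A$ is continuous on $\G$.
\end{prop}

\begin{proof}
Given $\rho$, fix $N\ge2\rho+2$ and write $u=u_N$, $U=\hat A(u)$. If
$0<|w|<2/N$, then $|i-1/w|>\rho$. For $f\in\G_\rho$ we therefore have, in the
disc $|w|<2/N$, an expansion
$$
F(w):=f(i-1/w)=\sum_{k\ge0}c_kw^k,\qquad
|c_k|\le(N/2)^k\sup_{|\zeta|>\rho}|f(\zeta)|.
$$
Both $\spr U$ and $\sup|u|$ are at most $1/N$. Hence $F(U)=\sum c_kU^k$
converges in $\L(X)$ and, by the chain rule, $F\circ u=\sum c_ku^k$ converges
in $\E$. By the bound on $c_k$, both sums depend continuously on $f\in\G_\rho$.

Off $\supp\chi_N$ we have $i-1/u(\xi)=\xi$. Thus $\phi_f=f-F\circ u$ is
supported in $\supp\chi_N$, and $f\mapsto\phi_f$ is continuous from $\G_\rho$
to $\D$. For $\psi\in\D$ the continuity of $A$ gives
$$
\big(F(U)+A(\phi_f)\big)A(\psi)
=\sum_{k\ge0}c_kA(u^k\psi)+A(\phi_f\psi)=A(f\psi).
$$
So $f\in\M$, and $\hat A(f)=F(U)+A(\phi_f)$ is continuous in $f\in\G_\rho$.
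\end{proof}

\section{Characterization of HS operators}

\begin{thm}\label{main}
Let $A$ be a hyperoperator on $\R$. There is an HS operator $a$ with $A=[a]$
if and only if $A$ extends to a continuous multiplicative mapping $\G\to\L(X)$.
\end{thm}

\begin{proof}
Suppose that $A=[a]$. It is enough to verify \eqref{small}. We use the
resolvent identity
\begin{equation}\label{res}
R(z)-R(i)=(i-z)R(i)R(z).
\end{equation}
Given $\phi\in\D$, take $\tilde\phi$ vanishing near $i$. Then $r\tilde\phi$ is
an almost holomorphic extension of $r\phi$, with measure $r\,d\mu_\phi$, and
$\int r\,d\mu_\phi=-\tilde\phi(i)=0$ by \eqref{cg}. Hence, as in
\cite[(2.3)]{ASS},
\begin{equation}\label{rmult}
R(i)A(\phi)=\int\big(R(z)-R(i)\big)r(z)\,d\mu_\phi(z)=A(r\phi).
\end{equation}
Thus $r\in\M$, and $U=\hat A(u_N)$ is equal to $(e_X-A(\chi_N))R(i)$.

The resolvents generate a commutative closed unital subalgebra $\B$ of $\L(X)$,
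which contains $A(\chi_N)$ by \eqref{hs}. Let $\gamma$ be a character of $\B$.
If $\gamma(R(i))=0$, then $\gamma(U)=0$. Otherwise $\gamma(R(i))=1/(i-t)$ for
some $t\in\C$, and \eqref{res} gives $(z-t)\gamma(R(z))=1$ for all non-real
$z$. In particular $t$ is real, and by \eqref{hs} and \eqref{cg},
$$
\gamma(A(\chi_N))=\int\frac{d\mu_{\chi_N}(z)}{z-t}=\chi_N(t).
$$
So $|\gamma(U)|=|u_N(t)|\le1/N$. This proves \eqref{small}.

\smallskip

Conversely, suppose that $\hat A$ is defined and continuous on $\G$, and put
$R(z)=\hat A(r_z)$. These operators commute and satisfy \eqref{res}, because
the functions $r_z$ do. From
$$
A(\phi)=R(i)A\big((i-\xi)\phi\big)=A\big((i-\xi)\phi\big)R(i)
$$
together with $(i)$ and $(ii)$, we see that $R(i)$ has dense range and is
injective. Thus $a=i-R(i)^{-1}$ is closed and densely defined. By \eqref{res}
we have $(z-a)R(z)=e_X$, and $R(z)(z-a)=e_X$ on $\Dom(a)$, so $R(z)$ is the
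resolvent of $a$.

For non-real $z$ with $|z|\le\rho-1$, differentiation of $r_z$ shows that
\begin{equation}\label{kernel}
\|r_z\|_{\rho,m}\le C_{\rho,m}|\Im z|^{-m-1}.
\end{equation}
On $\G_\rho$ the mapping $\hat A$ is bounded with respect to one of these
norms, so \eqref{growth} holds and $a$ is an HS operator.

Finally, let $\phi\in\D$, and take $\rho$ so large that $|z|<\rho-1$ on
$\supp\tilde\phi$. By \eqref{kernel}, the $\G_\rho$-valued function
$z\mapsto(\partial\tilde\phi/\partial\bar z)(z)\,r_z$, set equal to zero for
real $z$, is continuous with compact support. It therefore has a Riemann
integral in $\G_\rho$, and evaluating at real points we find from \eqref{cg} that
\begin{equation}\label{vector}
\phi=\int r_z\,d\mu_\phi(z)\quad\text{in }\G_\rho.
\end{equation}
Applying $\hat A$ we get $A(\phi)=[a](\phi)$.
\end{proof}

The method also shows that continuity can be left out of the statement.

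\begin{cor}
For a hyperoperator $A$, each of the following conditions holds if and only if
$A=[a]$ for an HS operator $a$:

\smallskip
\noindent (a)\quad $A$ has a multiplicative extension to $\G$, not assumed
to be continuous;

\smallskip
\noindent (b)\quad $A$ satisfies \eqref{small}.
\end{cor}

\begin{proof}
Assume (a), so that $\G\subset\M$. If $|\lambda|>1/N$, then $1/(\lambda-u_N)$
belongs to $\G$, and so $\lambda-\hat A(u_N)$ is invertible. This gives (b).
By Proposition~\ref{series} and Theorem~\ref{main}, (b) implies that $A=[a]$,
which in turn implies (a).
\end{proof}

\begin{remark}
In \cite{ASS} a hyperoperator is also identified with the operator $a_0$ on
$D_A$ given by $a_0A(\phi)x=A(\xi\phi)x$. Theorem~\ref{main} covers this
reading as well, since an HS operator $a$ satisfies $A=[a]$ if and only if it
is the closure of $a_0$.

Indeed, if $A=[a]$, then \eqref{rmult}, applied to $(i-\xi)\phi$, shows that
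$a_0\subset a$ and that $R(i)D_A=D_A$. Now $R(i)$ is an isomorphism of $X$ onto
$\Dom(a)$ with the graph norm, so $D_A$ is a core for $a$ by $(i)$.
Conversely, if $a_0\subset a$, then $R(z)A(\psi)=A(r_z\psi)$ for $\psi\in\D$.
Applying the continuous mapping $f\mapsto A(f\psi)$ to \eqref{vector}, we obtain
$A(\phi)A(\psi)=[a](\phi)A(\psi)$, and hence $A=[a]$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS} M.\ Andersson, H.\ Samuelsson and S.\ Sandberg,
{\it Operators with smooth functional calculi},
J.\ Anal.\ Math.\ {\bf 98} (2006). Numbering refers to arXiv:math/0503256.

\bibitem{AS} M.\ Andersson and J.\ Sj\"ostrand,
{\it Functional calculus for non-commuting operators with real spectra via an
iterated Cauchy formula}, J.\ Funct.\ Anal.\ {\bf 210} (2004), 341--375;
arXiv:math/0303024.

\bibitem{Da} E.\ B.\ Davies, {\it The functional calculus},
J.\ London Math.\ Soc.\ (2) {\bf 52} (1995), 166--176.

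\bibitem{D} E.\ M.\ Dynkin,
{\it An operator calculus based on the Cauchy-Green formula},
Zap.\ Nauchn.\ Sem.\ LOMI {\bf 30} (1972), 33--39.

\bibitem{Ha} M.\ Haase, {\it Abstract extensions of functional calculi},
in \'Etudes op\'eratorielles, Banach Center Publ.\ {\bf 112}, Warsaw, 2017.

\bibitem{HeSj} B.\ Helffer and J.\ Sj\"ostrand,
{\it \'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper},
Lecture Notes in Phys.\ {\bf 345}, Springer, 1989, 118--197.

\bibitem{HP} E.\ Hille and R.\ S.\ Phillips,
{\it Functional Analysis and Semi-Groups},
Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ {\bf 31}, 1957.

\bibitem{Ru} W.\ Rudin, {\it Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Y} K.\ Yosida, {\it Functional Analysis}, 6th ed., Springer, 1980.

\end{thebibliography}

\end{document}
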